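\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bo}[1]{{\bm{#1}}}
\newcommand{\defeq}{\triangleq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}

\title{Privacy-Preserving Random Access\\ from a Masked Dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Chandar, Tchamkerten, and Vatedka, a Bernoulli source admits
codes of rate arbitrarily close to entropy in which the bits read to recover one
symbol disclose nothing about the other symbols. We give a short proof. The
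encoder lists the distinct blocks of its input, replaces each block by a pointer
into the list, and masks both the list and the pointers. The analysis needs only
the weak law of large numbers and Markov's inequality.

Privacy given the decoded symbol holds on a set of inputs whose probability
tends to one. This restriction is absent from the original statement but is
known to be unavoidable. The same proof covers stationary ergodic sources. For
Bernoulli sources we also make the bits read by each decoder exactly independent
of the other symbols, with no exceptional set.
\end{abstract}

\section{Introduction}\label{sec:intro}

Source codes that allow one symbol to be retrieved from a small part of the
codeword have received considerable
attention~\cite{makhdoumi,mazumdar,tatwawadi,vatedka}. Chandar, Tchamkerten, and
Vatedka~\cite{ctv23} asked whether such access can also be private: can
\[
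\bo{X}=(X_1,\ldots,X_n)
\]
be stored in $nR$ bits so that each $X_i$ is recovered from a fixed set of
positions, whose contents say nothing about the other source symbols?

For an i.i.d.\ Bernoulli$(p)$ source, they gave a positive
answer~\cite{ctv24,ctv25} at every rate above the entropy
\[
H(p)\defeq -p\log p-(1-p)\log(1-p),
\]
where $\log$ denotes the binary logarithm. Their proof draws a decoder at
random, counts valid codewords by the second moment method, solves a marginal
problem to obtain an encoder, and removes the remaining errors with the code
of~\cite{ctv23}. Two other proofs have appeared, and we recall them before
describing ours.

The simpler of the two is due to Jaggi \emph{et al.}~\cite{jaggi}; we follow the
account in~\cite[Section~I]{ctv25}. The source is cut into blocks, and each
block receives a suffix that gives it a prescribed composition. One random
permutation is applied to the coordinates of every extended block, and the
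results are passed to an entropy-achieving compressor. A decoder reads one
compressed block and one value of the permutation. Since the suffixes are short,
all the blocks must be nearly typical at once.

The other proof~\cite{ctv26} applies to all stationary ergodic sources. It
stores a randomly ordered table of the typical words of some short length, and a
row index for each block. A decoder reads one index and one column of the table.
Now some blocks are atypical, hence missing from the table, and most of the work
goes into correcting them privately. This is done with a private code for
sumsets and an iterated expander decomposition of sparse vectors.

In this paper the table lists \emph{the blocks that actually occur in the
input}. No block is missing, so there is nothing to correct. The table remains
small because typical words are few and atypical blocks are rare. It now depends
on the data and must be hidden, but a decoder sees only one entry of each row,
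so one mask bit per row suffices.

Compared with~\cite{ctv26}, the sumset code, the sparse code, and the expanders
all disappear. Compared with~\cite{jaggi}, there is no reduction to constant
composition, no permutation of coordinates, no inner compressor, and no need for
a tail bound that survives a union bound over the blocks. The encoder never
tests a block for typicality, and privacy is that of the one-time pad. The
entire proof consists of Lemma~\ref{lem:dict} and Section~\ref{sec:parti}.

\subsection*{Related Works}

The components of the scheme are known. Compression by a dictionary of the
distinct blocks, followed by fixed-length pointers, is the universal code of
Neuhoff and Shields~\cite{neuhoff}. The relation between entropy and the number
of distinct blocks goes back to Ornstein and Weiss~\cite{ornstein}, and
Ferragina and Venturini~\cite{ferragina} used a table of blocks for random
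access without privacy.

Hiding a table lookup by a cyclic shift and one mask bit per entry is the idea
of the secure computation protocol of Feige, Kilian, and Naor~\cite{fkn}.

The layout in which all blocks share a table, and a decoder reads one pointer
and one whole column, is that of~\cite{ctv26}. Random complementation appears
there too, as a way to add two encodings privately.

Our contribution is to combine these ideas with a data-dependent table, which
removes the problem of atypical blocks, and to add the leave-one-out rule of
Section~\ref{sec:partii}, which gives exact independence.

\subsection*{Paper organization}

The definitions and the main result, Theorem~\ref{thm:main}, are in
Section~\ref{sec:main}. The scheme is described in Section~\ref{sec:scheme}, and
the theorem is proved in Section~\ref{sec:proof}. Sections~\ref{sec:conv}
and~\ref{sec:ext} prove two complementary propositions, on which the theorem
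does not depend. Section~\ref{sec:concl} records some limitations.

\section{Main Result}\label{sec:main}

Let $\bo{X}=(X_1,\ldots,X_n)$ be i.i.d.\ Bernoulli$(p)$ with $0<p\le 1/2$. We
write $[n]\defeq\{1,\ldots,n\}$ and $\bo{X}_{-i}\defeq(X_j)_{j\ne i}$.

\begin{definition}[Locally decodable code]
A rate-$R$ \emph{locally decodable code} $\cC_n$ has a randomized encoder, which
turns $\bo{x}\in\{0,1\}^n$ into a codeword $\bo{C}$ of $\lceil nR\rceil$ bits,
and $n$ local decoders. Decoder $i$ is given by a fixed set $\cI_i$ of codeword
positions and a deterministic function $f_i$. Its output is the bit
\[
\hat{X}_i\defeq f_i(\bo{C}_{\cI_i}),
\]
where $\bo{C}_{\cI_i}$ is the restriction of $\bo{C}$ to $\cI_i$.
\end{definition}

\begin{definition}[Error probability and privacy]
The error probability of the code is
\[
P_e^{(n)}\defeq\Pr\bigl[\hat{X}_i\ne X_i\text{ for some }i\in[n]\bigr].
\]
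The code is \emph{private on} $\cS\subseteq\{0,1\}^n$ if
\begin{equation}\label{eq:priv}
P_{\bo{C}_{\cI_i}|\bo{X}=\bo{x}}=P_{\bo{C}_{\cI_i}|\bo{X}=\bo{x}'}
\end{equation}
for all $i\in[n]$ and all $\bo{x},\bo{x}'\in\cS$ with $x_i=x_i'$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $0<p\le 1/2$ and $R>H(p)$. There are rate-$R$ locally decodable codes
$\{\cC_n\}_{n\ge1}$ and sets $\cS_n\subseteq\{0,1\}^n$, with
$\Pr[\bo{X}\in\cS_n]\to1$, such that the following hold.
\begin{enumerate}
\item[(i)] The code $\cC_n$ is private on $\cS_n$, and it decodes every
$\bo{x}\in\cS_n$ correctly with probability one. In particular,
$P_e^{(n)}\to0$.
\item[(ii)] For every $n$ and every $i\in[n]$, the observation $\bo{C}_{\cI_i}$
is independent of $\bo{X}_{-i}$.
\end{enumerate}
\end{theorem}

This statement departs from the wording of~\cite[Theorem~1]{ctv25}, whose
definition of privacy imposes~\eqref{eq:priv} on all of $\{0,1\}^n$. We do not
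prove that literal version, because it is false for every $R<1$. (For $R\ge1$ it
holds trivially, by storing $\bo{X}$ itself.)

\begin{proposition}[An exceptional set is necessary]\label{prop:conv}
If rate-$R$ codes $\{\cC_n\}$ are private on $\{0,1\}^n$ and $P_e^{(n)}\to0$,
then $R\ge1$.
\end{proposition}

The proof in~\cite{ctv25} has an exceptional set as well, since it encodes every
input outside a high-probability set as one fixed sequence. In their later
paper, the same authors point out that such a restriction is necessary and
include it in the definition~\cite[Definition~2]{ctv26}. Part~(i) is their
theorem under that definition, with zero error on $\cS_n$.

Part~(ii) is the second notion of privacy considered in~\cite{ctv25}, namely
$P_{\bo{C}_{\cI_i}|\bo{X}_{-i}}=P_{\bo{C}_{\cI_i}}$. It would follow from the
literal version but does not follow from~(i), so we prove it separately. It
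involves neither an exceptional set nor an approximation.

The scheme also matches the locality of the construction in~\cite{ctv25}, and it
recovers the achievability result of~\cite{ctv26} for sources with memory.

\begin{proposition}[Locality and memory]\label{prop:ext}
\leavevmode
\begin{enumerate}
\item[(a)] The codes of Theorem~\ref{thm:main} can be chosen with
$\max_i|\cI_i|=O(\log n)$.
\item[(b)] Theorem~\ref{thm:main}(i) holds for every stationary ergodic source
over a finite alphabet and every $R$ above its entropy rate, with decoders that
output symbols of that alphabet.
\end{enumerate}
\end{proposition}

\section{Compression scheme}\label{sec:scheme}

Fix positive integers $b$, $m$, and $M$. The input is a string $\bo{y}$ made of
$m$ blocks
\[
\bo{y}(1),\ldots,\bo{y}(m)\in\{0,1\}^b,
\]
of which at most $M$ are distinct. Write the distinct blocks, in order of first
appearance, as the rows of an $M\times b$ array $D$, and fill any unused rows
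with zeros. Index the rows by $\bZ_M$, and let $a_k\in\bZ_M$ be the index of the
first row equal to $\bo{y}(k)$.

\subsection{Encoder and local decoders}

The encoder draws a shift $U\in\bZ_M$ and mask bits $(K_r)_{r\in\bZ_M}$, all
uniformly and independently. It stores the shifted and masked table
\[
T_{r,j}\defeq D_{r-U,\,j}\oplus K_r,\qquad r\in\bZ_M,\ j\in[b],
\]
and, for each block $k\in[m]$, a pointer and the mask bit of the row pointed to:
\[
W_k\defeq a_k+U,\qquad F_k\defeq K_{W_k}.
\]
Nothing else is stored. Each item occupies a fixed field of the codeword, whose
length is
\begin{equation}\label{eq:len}
L\defeq Mb+m\bigl(\lceil\log M\rceil+1\bigr).
\end{equation}

Let $i=(k-1)b+j$ be position $j$ of block $k$. Decoder $i$ reads
\[
\bo{C}_{\cI_i}=\bigl(W_k,\ (T_{r,j})_{r\in\bZ_M},\ F_k\bigr)
\]
and outputs $T_{W_k,j}\oplus F_k$. As it reads the whole of column $j$, the set
$\cI_i$ depends only on $i$.

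\begin{example}
Let $b=3$, $M=2$, and $\bo{y}=010\;000\;010\;010$. The rows of $D$ are $010$ and
$000$. If $U=1$ and $(K_0,K_1)=(1,0)$, the rows of $T$ are $111$ and $010$, and
the pairs $(W_k,F_k)$ are $(1,0),(0,1),(1,0),(1,0)$. Decoder $5$ reads $W_2=0$,
the middle column $(1,1)$, and $F_2=1$. It outputs $1\oplus1=0=y_5$.
\end{example}

\subsection{Correctness and privacy}

For $s\in\{0,1\}$, let $Q_s$ be the distribution of $(W,\bo{V},V_W\oplus s)$
when $(W,\bo{V})$ is uniform on $\bZ_M\times\{0,1\}^{\bZ_M}$.

\begin{lemma}[Masked dictionary]\label{lem:dict}
For every input $\bo{y}$ with at most $M$ distinct blocks and every position
$i$, decoder $i$ outputs $y_i$, and $\bo{C}_{\cI_i}$ has distribution $Q_{y_i}$.
\end{lemma}

\begin{proof}
By construction,
\begin{equation}\label{eq:correct}
T_{W_k,j}\oplus F_k=D_{a_k,j}=y_i.
\end{equation}
The pointer $W_k=a_k+U$ is uniform. Given $U$, column $j$ of $T$ is a fixed
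string added to the uniform string $(K_r)_{r\in\bZ_M}$, so it is uniform too.
Hence the pointer and the column are jointly uniform. By~\eqref{eq:correct}, the
only other bit read is $F_k=T_{W_k,j}\oplus y_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $H\defeq H(p)$, fix $\varepsilon>0$ with $H+3\varepsilon<R$, and set
\[
b\defeq\left\lceil\frac{\log n}{H+2\varepsilon}\right\rceil,\qquad
m\defeq\left\lceil\frac{n}{b}\right\rceil,\qquad
M\defeq\lfloor\varepsilon m\rfloor+2.
\]
Thus $m=\Theta(n/\log n)$. The two spare rows are needed only for part~(ii). Cut
$\bo{x}\in\{0,1\}^n$ into $m$ blocks $\bo{x}(1),\ldots,\bo{x}(m)$ of length $b$,
completing the last one with zeros. Let $N(\bo{x})$ be the number of distinct
blocks, and define
\[
\cS_n\defeq\{\bo{x}:N(\bo{x})\le\varepsilon m\}.
\]
We may assume that $n$ is large: for the finitely many other $n$, a constant
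codeword and $\cS_n=\emptyset$ satisfy (i) and~(ii).

\subsection{Private compression at any rate above entropy}\label{sec:parti}

Encode each $\bo{x}\in\cS_n$ by the scheme of Section~\ref{sec:scheme}, and all
other inputs arbitrarily. By Lemma~\ref{lem:dict}, this code is private and
error-free on $\cS_n$. It remains to bound its length and the probability of
$\cS_n$.

For large $n$ we have $\log M\le\log n\le(H+2\varepsilon)b$, so~\eqref{eq:len}
gives
\begin{equation}\label{eq:rate}
L\le(\varepsilon m+2)b+m\bigl((H+2\varepsilon)b+2\bigr)
=(H+3\varepsilon+o(1))\,n\le nR.
\end{equation}
Unused codeword positions are set to zero.

Let $P$ be the distribution of $(X_1,\ldots,X_b)$, and let
\[
\cA\defeq\bigl\{\bo{u}\in\{0,1\}^b:P(\bo{u})\ge2^{-b(H+\varepsilon)}\bigr\}.
\]
Since probabilities sum to one,
\[
|\cA|\le2^{b(H+\varepsilon)}
=O\bigl(n^{(H+\varepsilon)/(H+2\varepsilon)}\bigr)=o(m).
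\]
By the weak law of large numbers,
\begin{equation}\label{eq:aep}
-\frac1b\log P(X_1,\ldots,X_b)\to H\quad\text{in probability},
\end{equation}
so $P(\cA)\to1$. Hence the number $Z$ of indices $k<m$ with
$\bo{X}(k)\notin\cA$ satisfies $\bE Z=(m-1)(1-P(\cA))=o(m)$. Every block lies in
$\cA$, or is counted by $Z$, or is the last one. Therefore
\begin{equation}\label{eq:count}
N(\bo{X})\le|\cA|+Z+1,
\end{equation}
and Markov's inequality yields
\[
\Pr[\bo{X}\notin\cS_n]\le\frac{|\cA|+\bE Z+1}{\varepsilon m}\to0.
\]
This proves part~(i).

\subsection{From privacy on $\cS_n$ to exact independence}\label{sec:partii}

We now specify the encoding outside $\cS_n$, which was left free above. Some
blocks will be discarded, and the decision about each block will be made without
looking at it.

Let $N_{-k}(\bo{x})$ be the number of distinct words among the blocks
$\bo{x}(k')$ with $k'\ne k$. The encoder draws one independent Bernoulli$(p)$
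bit $B$, sets
\[
\bo{Y}(k)\defeq
\begin{cases}
\bo{x}(k)&\text{if }N_{-k}(\bo{x})\le\varepsilon m,\\
(B,\ldots,B)&\text{otherwise,}
\end{cases}
\]
and applies the scheme of Section~\ref{sec:scheme} to $\bo{Y}$.

The string $\bo{Y}$ is always a valid input. If no block is kept, all its blocks
are equal. If some block $k$ is kept, then
$N(\bo{x})\le N_{-k}(\bo{x})+1\le M-1$, so $\bo{Y}$ has at most $M$ distinct
blocks. When $\bo{x}\in\cS_n$ every block is kept, so part~(i) is unaffected.

Let position $i$ lie in block $k$. By Lemma~\ref{lem:dict}, the distribution of
$\bo{C}_{\cI_i}$ given $(\bo{X},B)$ is $Q_{Y_i}$. Now condition only on the
value of $\bo{X}_{-i}$. This value determines whether block $k$ is kept. If it
is, then $Y_i=X_i$, and otherwise $Y_i=B$. In both cases $Y_i$ is conditionally
Bernoulli$(p)$. Hence
\[
P_{\bo{C}_{\cI_i}|\bo{X}_{-i}=\bo{x}_{-i}}=(1-p)\,Q_0+p\,Q_1
\qquad\text{for every }\bo{x}_{-i}\in\{0,1\}^{n-1}.
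\]
This proves part~(ii) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:conv}}\label{sec:conv}

This obstruction is noted in~\cite{ctv26}. We derive it by the standard entropy
argument for random access codes~\cite{antv}.

If the code is private on $\{0,1\}^n$, then for every $\bo{x}$ and every $i$,
\[
\Pr[\hat{X}_i\ne x_i\mid\bo{X}=\bo{x}]
=\Pr[\hat{X}_i\ne X_i\mid X_i=x_i]\le P_e^{(n)}/p.
\]
Since this holds for each input, it also bounds the error probability of each
decoder when the encoder is fed a uniform string $\tilde{\bo{X}}\in\{0,1\}^n$.
Let $\tilde{\bo{C}}$ be the resulting codeword. Once $P_e^{(n)}/p\le1/2$, Fano's
inequality gives
\[
\lceil nR\rceil\ge I(\tilde{\bo{X}};\tilde{\bo{C}})
\ge n-\sum_{i=1}^nH(\tilde{X}_i\mid\tilde{\bo{C}})
\ge n\bigl(1-H(P_e^{(n)}/p)\bigr).
\]
Dividing by $n$ and letting $n\to\infty$ shows that $R\ge1$.\qed

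\section{Proof of Proposition~\ref{prop:ext}}\label{sec:ext}

\subsection{Logarithmic locality}

Hoeffding's inequality~\cite{hoeffding} states that a sum of at most $m$
independent $\{0,1\}$-valued variables exceeds its mean by $t>0$ or more with
probability at most $e^{-2t^2/m}$. For large $n$ we have
$|\cA|+\bE Z+1\le\varepsilon m/2$, so~\eqref{eq:count} gives
\begin{equation}\label{eq:tail}
\Pr[\bo{X}\notin\cS_n]\le\Pr[Z-\bE Z\ge\varepsilon m/2]
\le e^{-\varepsilon^2m/2}.
\end{equation}

Let $n'\defeq\lceil c\log n\log\log n\rceil$ for a constant $c>0$. Cover $[n]$
by $\lceil n/n'\rceil$ intervals of length $n'$, the last two of which may
overlap. Encode each interval by the length-$n'$ code of
Section~\ref{sec:proof}, with independent randomness and without the unused
positions. Decode each $X_i$ from the first interval that contains $i$.
By~\eqref{eq:rate}, the total length is at most $(H+3\varepsilon+o(1))n$.

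Each interval has $m'=(1+o(1))\,c\,(H+2\varepsilon)\log n$ blocks, so a decoder
reads $O(m')=O(\log n)$ bits. Choose $c$ large enough that
$e^{-\varepsilon^2m'/2}\le n^{-2}$ for large $n$. By~\eqref{eq:tail} and the
union bound, the inputs whose restrictions to all the intervals lie in
$\cS_{n'}$ form a set of probability at least $1-1/n$. Part~(i) holds on this
set. Part~(ii) holds because it holds within each interval, and the source bits
and codeword of an interval are jointly independent of the source bits outside
it.

\subsection{Stationary ergodic sources}

Identify the alphabet with $\bZ_q$ and let $\lambda\defeq\lceil\log q\rceil$.
Draw the masks uniformly from $\bZ_q$, store $T_{r,j}=D_{r-U,j}+K_r$, and decode
by $T_{W_k,j}-F_k$. The proof of Lemma~\ref{lem:dict} is unchanged: the pointer
and the column are jointly uniform, and $F_k=T_{W_k,j}-y_i$.

Let $H$ now denote the entropy rate, choose $\varepsilon>0$ with
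$H+(2+\lambda)\varepsilon<R$, and define $b$, $m$, $M$, and $\cS_n$ as before.
The codeword length is
\[
\lambda Mb+m\bigl(\lceil\log M\rceil+\lambda\bigr)
\le\bigl(H+(2+\lambda)\varepsilon+o(1)\bigr)n.
\]
Section~\ref{sec:parti} used only two facts about the source. The first is that
each full block has distribution $P$, which follows from stationarity. The
second is~\eqref{eq:aep}, which holds for every stationary ergodic source over a
finite alphabet by the Shannon--McMillan theorem~\cite{mcmillan}. Hence
$\Pr[\bo{X}\in\cS_n]\to1$.\qed

\section{Concluding remarks}\label{sec:concl}

A plain dictionary code becomes privately decodable at the cost of one extra bit
per block, and this is enough to approach entropy. The argument has limits. It
gives locality $O(\log n)$, and does not settle the question of constant
locality raised in~\cite{ctv25}. It does not give the bound
$\Pr[\bo{X}\notin\cS_n]\le e^{-\Omega(n)}$ obtained in~\cite{ctv26} for Markov
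sources. Finally, like the definition of privacy itself, it concerns one decoder
at a time: two decoders that compare their pointers learn whether their blocks
are equal.

\begin{thebibliography}{99}

\bibitem{makhdoumi}
A.~Makhdoumi, S.-L. Huang, M.~M\'edard, and Y.~Polyanskiy, ``On locally
decodable source coding,'' arXiv:1308.5239, 2013.

\bibitem{mazumdar}
A.~Mazumdar, V.~Chandar, and G.~W. Wornell, ``Local recovery in data compression
for general sources,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2015.

\bibitem{tatwawadi}
K.~Tatwawadi, S.~Saeedi Bidokhti, and T.~Weissman, ``On universal compression
with constant random access,'' in \emph{Proc. IEEE ISIT}, 2018.

\bibitem{vatedka}
S.~Vatedka and A.~Tchamkerten, ``Local decode and update for big data
compression,'' arXiv:1909.06444, 2019.

\bibitem{ctv23}
V.~Chandar, A.~Tchamkerten, and S.~Vatedka, ``Data compression with private
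local decodability,'' in \emph{Proc. IEEE ISIT}, 2023.

\bibitem{ctv24}
V.~Chandar, A.~Tchamkerten, and S.~Vatedka, ``Entropy-achieving compression with
private local decodability,'' in \emph{Proc. IEEE ISIT}, 2024.

\bibitem{ctv25}
V.~Chandar, A.~Tchamkerten, and S.~Vatedka, ``Compression with
privacy-preserving random access,'' arXiv:2511.14524, 2025.

\bibitem{jaggi}
S.~Jaggi, S.~Vatedka, V.~Chandar, and A.~Tchamkerten, ``A simple low complexity
locally private compression scheme,'' in \emph{Proc. IEEE ISIT}, 2025.

\bibitem{ctv26}
V.~Chandar, A.~Tchamkerten, and S.~Vatedka, ``Compression of sources with memory
and private random access,'' arXiv:2611.11501, 2026.

\bibitem{neuhoff}
D.~L. Neuhoff and P.~C. Shields, ``Simplistic universal coding,'' \emph{IEEE
Trans. Inf. Theory}, vol.~44, no.~2, pp.~778--781, 1998.

\bibitem{ornstein}
D.~S. Ornstein and B.~Weiss, ``How sampling reveals a process,'' \emph{Ann.
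Probab.}, vol.~18, no.~3, pp.~905--930, 1990.

\bibitem{ferragina}
P.~Ferragina and R.~Venturini, ``A simple storage scheme for strings achieving
entropy bounds,'' \emph{Theoret. Comput. Sci.}, vol.~372, no.~1, pp.~115--121,
2007.

\bibitem{fkn}
U.~Feige, J.~Kilian, and M.~Naor, ``A minimal model for secure computation,'' in
\emph{Proc. 26th ACM Symp. Theory of Computing (STOC)}, 1994, pp.~554--563.

\bibitem{antv}
A.~Ambainis, A.~Nayak, A.~Ta-Shma, and U.~Vazirani, ``Dense quantum coding and
quantum finite automata,'' \emph{J. ACM}, vol.~49, no.~4, pp.~496--511, 2002.

\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,''
\emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp.~13--30, 1963.

\bibitem{mcmillan}
B.~McMillan, ``The basic theorems of information theory,'' \emph{Ann. Math.
Statist.}, vol.~24, no.~2, pp.~196--219, 1953.

\end{thebibliography}

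\end{document}
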